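\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_{\Omega}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal singularity of tensor-valued sensitivities]{The optimal singularity of tensor-valued sensitivities in planar chemotaxis-consumption systems with Robin type boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a parabolic-elliptic chemotaxis-consumption system in a bounded planar domain, with a no-flux condition for the density $n$ and a Robin condition for the signal $c$. The tensor-valued sensitivity may be singular: $|S(x,n,c)|\le\chi(c)/c$, where $\chi\ge1$ is non-increasing. We prove that all solutions are global and bounded for all such $S$ if and only if $\limsup_{s\searrow0}|\log s|^{2/\chi(s)}/\chi(s)=\infty$. If this fails, finite-time blow-up occurs for some such $S$. In particular, Weber--Fechner singularities of any strength are allowed, and $\chi(s)=k\log|\log s|/\log\log|\log s|$ is allowed exactly for $k\le2$.
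\end{abstract}
\maketitle

\section{Introduction}

Two features of bacterial chemotaxis are missed by a constant scalar sensitivity. Cells swimming near a surface need not move parallel to the signal gradient, which leads to tensor-valued sensitivities \cite{XO}. Cells also respond to relative changes of the signal, which leads to sensitivities that are singular where the signal is depleted \cite{KS}. We allow both features in the system
\begin{equation}\label{SYS}
\left\{\begin{array}{ll}
n_t=\nabla\cdot(\nabla n-nS(x,n,c)\nabla c),\qquad&x\in\Omega,\ t>0,\\[1mm]
0=\Delta c-nc,&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
for the cell density $n$ and the signal concentration $c$ in a bounded smooth domain $\Omega\subset\R^2$. With $\nu$ the outer unit normal, we impose
\begin{equation}\label{BC}
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=0,\qquad\nabla c\cdot\nu=\gamma-c,\qquad x\in\partial\Omega,\ t>0.
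\end{equation}

For $S=\mathbb I$, this problem was solved globally in every dimension by Fuest, Lankeit and Mizukami \cite{FLM}. The work closest to ours is that of Ahn, Kang and Lee \cite{AKL}. They proved global boundedness in the plane for tensor-valued $S$ that are regular up to $c=0$. They also treated singular sensitivities, provided these are non-negative scalars and all data are radial. Kim and Ahn \cite{KA} extended the planar theorem to a system with fluid coupling.

For the fully parabolic Neumann problem, Winkler constructed generalized solutions for bounded tensors \cite{W15} and, in the plane, for $S=c^{-1}\mathbb I$ \cite{W16}. With porous medium type diffusion, he treated $|S|\le Cc^{-\alpha}$ for $\alpha<1$ \cite{W22}. Shi, Wang and Yang \cite{SWY} recently obtained global classical solutions for $S=\mathbb I$ in all dimensions. Blow-up is known for radial parabolic-elliptic problems with Dirichlet data for $c$, when $S=-c^{-1}\mathbb I$ \cite{WW} or $S=-\mathbb I$ \cite{AW,AKK}. These blow-up results require a diffusivity that decays at large densities.

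Our purpose is to determine exactly how singular $S$ may be in the planar theorem of \cite{AKL}. Let $\chi:(0,\gamma]\to[1,\infty)$ be non-increasing. Writing $|\cdot|$ for the operator norm, we assume
\begin{equation}\label{HS}
\begin{aligned}
&S\in\mathcal C^2(\overline\Omega\times[0,\infty)\times(0,\infty);\R^{2\times2}),\\
&|S(x,u,s)|\le\frac{\chi(s)}{s}\quad\mbox{for }x\in\overline\Omega,\ u\ge0,\ 0<s\le\gamma,
\end{aligned}
\end{equation}
and
\begin{equation}\label{HD}
\gamma>0,\qquad0\le n(\cdot,0)=n_0\in L^\infty(\Omega).
\end{equation}
The decisive condition is
\begin{equation}\label{CRIT}
\limsup_{s\searrow0}\frac{|\log s|^{2/\chi(s)}}{\chi(s)}=\infty.
\end{equation}

Our first result is that \eqref{CRIT} suffices for global boundedness.

\begin{theorem}\label{THM1}
Let $\Omega\subset\R^2$ be a bounded smooth domain, and assume \eqref{HS}--\eqref{CRIT}. Then \eqref{SYS}--\eqref{BC} has a unique non-negative solution with
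\begin{equation}\label{REG}
\begin{aligned}
&n\in\bigcap_{1\le p<\infty}\mathcal C([0,\infty);L^p(\Omega))\cap\mathcal C^{2,1}(\overline\Omega\times(0,\infty))\cap L^\infty(\Omega\times(0,\infty)),\\
&c\in\mathcal C^{2,0}(\overline\Omega\times(0,\infty))\cap L^\infty(0,\infty;W^{1,\infty}(\Omega)).
\end{aligned}
\end{equation}
Moreover, $\inf_{\Omega\times(0,\infty)}c>0$.
\end{theorem}

\begin{remark}
Constant functions $\chi$ satisfy \eqref{CRIT}. This case already contains \cite[Thm.~1]{AKL}, and it covers all $S$ with $|S|\le\chi/c$, without conditions on sign, symmetry or size. The proof then gives $n\le\exp((C\chi)^\chi)$, where $C$ depends only on $\Omega$ and $\|n_0\|_{L^\infty(\Omega)}$.
\end{remark}

Our second result is that \eqref{CRIT} is necessary, in every domain.

\begin{theorem}\label{THM2}
Let $\Omega\subset\R^2$ be a bounded smooth domain, let $\gamma>0$, and suppose that \eqref{CRIT} fails. Then there are a smooth $S$ satisfying \eqref{HS}, a time $T<\infty$, and a positive solution $(n,c)$ of \eqref{SYS}--\eqref{BC}, smooth on $\overline\Omega\times[0,T)$, such that $\|n(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow T$.
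\end{theorem}

\begin{remark}
Thus the bound $|S|\le Cc^{-\alpha}$ rules out blow-up if and only if $\alpha\le1$. The actual borderline lies slightly beyond $1/c$. If
\[
\chi(s)=k\,\frac{\log\ell}{\log\log\ell},\qquad\ell=|\log s|,
\]
for small $s$, then the quotient in \eqref{CRIT} equals $k^{-1}(\log\ell)^{2/k-1}\log\log\ell$. Hence Theorem~\ref{THM1} applies for $k\le2$, and Theorem~\ref{THM2} applies for $k>2$.
\end{remark}

\begin{remark}
The sensitivity in Theorem~\ref{THM2} is constructed together with the solution. We make no blow-up claim for a prescribed choice such as $S=-\chi(c)c^{-1}\mathbb I$. Both proofs are two-dimensional.
\end{remark}

The idea behind \eqref{CRIT} is as follows. Suppose that $|S|\le h/c$. Each time a collapsing aggregate halves its radius, it leaves behind a mass of at least $(Ch)^{-h}$. Hence at most about $(Ch)^h$ halvings are possible. Since $\log c$ is bounded in $H^1(\Omega)$, $|\log c|$ is at most of the order of the square root of that number. A collapse can therefore continue only while $|\log c|^2\le(C\chi(c))^{\chi(c)}$.

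Section~\ref{SEC2} collects preliminary estimates. Theorems~\ref{THM1} and~\ref{THM2} are proved in Sections~\ref{SEC3} and~\ref{SEC4}. We write $\|\cdot\|_p$ for the $L^p$ norm and $B_r=B_r(0)$. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line.

\section{Regular sensitivities and estimates for the signal}\label{SEC2}

We take existence and uniqueness for regular sensitivities from \cite[Thm.~1 and Lem.~1]{AKL}.

\begin{lemma}\label{LEMAKL}
Assume \eqref{HD}. Let $S\in\mathcal C^2(\overline\Omega\times[0,\infty)^2;\R^{2\times2})$ satisfy $|S|+|\partial_uS|\le S_0(s)$ with $S_0\in\mathcal C([0,\infty))$. Then \eqref{SYS}--\eqref{BC} has a non-negative solution satisfying \eqref{REG}. It is unique on every time interval $[0,T)$, and $\io n=\io n_0$.
\end{lemma}

We also use the classical estimate for the Neumann heat kernel of $\Omega$ (see, e.g., \cite[Lem.~2.2]{SWY}):
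\begin{equation}\label{HEAT}
\mathcal K(t,x,x')+\sqrt t\,|\nabla\mathcal K(t,x,x')|\le Ct^{-1}e^{-|x-x'|^2/(Ct)},\qquad0<t\le1.
\end{equation}
It implies that the gradient of the Neumann kernel of $(1-\Delta)^{-1}$ is bounded by $C|x-x'|^{-1}$.

For the rest of this section, $0\le n\in L^\infty(\Omega)$ satisfies $\io n\le m$, and $c$ solves the elliptic problem in \eqref{SYS}--\eqref{BC}. Constants depend only on $\Omega$ and $m$. By the maximum principle, $0<c\le\gamma$ on $\overline\Omega$. The function $w:=\log(\gamma/c)\ge0$ satisfies
\begin{equation}\label{EQW}
-\Delta w+|\nabla w|^2=n\quad\mbox{in }\Omega,\qquad\partial_\nu w=1-e^w\quad\mbox{on }\partial\Omega.
\end{equation}

\begin{lemma}\label{LEMH}
We have $\|\nabla w\|_2^2\le m$ and $\|w\|_{H^1(\Omega)}\le C$. For every Lipschitz function $\phi\ge0$,
\begin{equation}\label{HARDY}
\io\phi|\nabla w|^2\le\io n\phi+\io|\nabla\phi||\nabla w|.
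\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{EQW} with $\phi$ gives
\[
\io\phi|\nabla w|^2+\int_{\partial\Omega}\phi(e^w-1)=\io n\phi-\io\nabla\phi\cdot\nabla w,
\]
which implies \eqref{HARDY}. For $\phi=1$ we get $\|\nabla w\|_2^2+\int_{\partial\Omega}w\le m$, and the Poincar\'e inequality finishes the proof.
\end{proof}

By the logarithmic cut-off between radii $r_1<r_2$ about a point we mean the function that equals $1$ on the inner disc, vanishes outside the outer disc, and is harmonic in between. Its Dirichlet integral is $2\pi/\log(r_2/r_1)$. Its use below is in the spirit of \cite[Prop.~1]{AKL}.

\begin{lemma}\label{LEMG}
We have $\|\nabla w\|_\infty\le C(1+\|n\|_3)^{3/4}$ and $\|w\|_\infty^2\le C\log(e+\|n\|_3)$.
\end{lemma}

\begin{proof}
Put $G=1+\|\nabla w\|_\infty$ and $X=(1+\|n\|_3)^{3/4}$. The Brezis--Wainger inequality \cite{BW} and Lemma~\ref{LEMH} give $\|w\|_\infty^2\le C\log(e+G)$. It therefore suffices to show $G\le CX$.

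Write $w=w_1+w_2$, where $(1-\Delta)w_2=0$ and $\partial_\nu w_2=1-e^w$. Since $\|\nabla w\|_4^4\le mG^2$, the $W^{2,4}$ estimate for the Neumann problem yields
\[
\|\nabla w_2\|_\infty\le C\|1-e^w\|_{W^{1,4}(\Omega)}\le Ce^{\|w\|_\infty}G^{1/2}\le CG^{3/4}.
\]
Next, $(1-\Delta)w_1=n+w-|\nabla w|^2$ and $\partial_\nu w_1=0$, so
\[
|\nabla w_1(x)|\le C\io\frac{n+w+|\nabla w|^2}{|x-x'|}\,dx'.
\]
Splitting at $|x-x'|=1/X$ and using H\"older's inequality, we see that $n+w$ contributes at most $CX$. For $\varepsilon\in(0,1)$, we split the remaining integral at the radii $\varepsilon/G$ and $r=1/(\varepsilon G)$. It is then at most
\[
(2\pi+m)\varepsilon G+\frac G\varepsilon\int_{\Omega\cap B_r(x)}|\nabla w|^2.
\]
Let $\eta$ be the logarithmic cut-off about $x$ between $r$ and $e^{1/\varepsilon^2}r$. By \eqref{HARDY} with $\phi=\eta^2$,
\[
\io\eta^2|\nabla w|^2\le2\io n\eta^2+4\io|\nabla\eta|^2\le C_\varepsilon(X/G)^{4/3}+8\pi\varepsilon^2.
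\]
Altogether, $G\le CX+CG^{3/4}+C\varepsilon G+C_\varepsilon X^{4/3}G^{-1/3}$. A small fixed $\varepsilon$ gives $G\le CX$.
\end{proof}

The last tool is a version of Trudinger's inequality for functions with small support.

\begin{lemma}\label{LEMT}
There is $\delta_0=\delta_0(\Omega)>0$ with the following property. Let $\Lambda\ge1$, and let $0\le f\in H^1(\Omega)$ satisfy $|\{f>0\}|\le\delta_0/\Lambda$ and $\|\nabla f\|_2^2\le D$. Then $\Lambda\|f\|_2^2\le D$, and:
\begin{itemize}
\item[(i)] $|\{f\ge a\}|\le C\Lambda^{-1}e^{-\kappa a^2/D}$ for all $a>0$.
\item[(ii)] For every $\varepsilon>0$, the set $\{f\ge1\}$ is covered by at most $CD/\varepsilon$ discs of radius $\Lambda^{-1/2}$ and a set of measure at most $CD\Lambda^{-1}e^{-\kappa/\varepsilon}$.
\end{itemize}
\end{lemma}

\begin{proof}
The embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$ gives $\|f\|_2^2\le C|\{f>0\}|\,\|f\|_{H^1(\Omega)}^2$. This proves the first claim if $\delta_0$ is small. Extend $f$ to $\R^2$ by an operator bounded in both $L^2$ and $H^1$, and tile $\R^2$ by squares $Q$ of side $\Lambda^{-1/2}$. The numbers $e_Q=\int_Q(|\nabla f|^2+\Lambda f^2)$ satisfy $\sum_Qe_Q\le CD$. Trudinger's inequality \cite{T}, rescaled from the unit square, reads $\int_Q\exp(2\kappa f^2/e_Q)\le C/\Lambda$. Hence
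\[
|\{f\ge a\}\cap Q|\le C\Lambda^{-1}e^{-2\kappa a^2/e_Q}\le C\Lambda^{-1}\frac{e_Q}{a^2}e^{-\kappa a^2/e_Q}.
\]
Summation gives (i) for $a^2\ge D$. For $a^2<D$, (i) follows from the bound on the support. For (ii), cover each square with $e_Q>\varepsilon$ by a disc, and sum over the other squares with $a=1$.
\end{proof}

\section{Case of admissible singularities}\label{SEC3}

Theorem~\ref{THM1} will follow from an a priori bound with explicit dependence on the strength of the sensitivity.

\begin{proposition}\label{PROP}
There is $C_*\ge1$, depending only on $\Omega$ and $\|n_0\|_\infty$, with the following property. Let $h\ge1$, and let $S$ be as in Lemma~\ref{LEMAKL}, with $|S(x,u,s)|\le h/s$ for $0<s\le\gamma$. Then
\[
n\le\exp\big((C_*h)^h\big)\quad\mbox{and}\quad w\le(C_*h)^{h/2}\qquad\mbox{in }\Omega\times(0,\infty).
\]
\end{proposition}

Until this is proved, $(n,c)$ is the solution in the proposition, and constants depend only on $\Omega$ and $\|n_0\|_\infty$. Enlarging $C_*$ at the end, we may assume that $h$ exceeds any such constant. Put
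\[
\Lambda_0=1+\|n_0\|_\infty,\qquad m=\Lambda_0|\Omega|,\qquad N=\sup_{t>0}\|n(\cdot,t)\|_\infty<\infty.
\]
The drift $b=S\nabla c$ satisfies $|b|\le h|\nabla w|$. We first show that a large value of $n$ is preceded by concentration at all intermediate levels.

\begin{lemma}\label{LEMC}
If $N>8\Lambda_0$, then there is $T_1>e^{-2h}/\Lambda_0$ such that
\begin{equation}\label{CONC}
\int_{\{n(\cdot,t)\ge\Lambda\}}n(\cdot,t)\ge h^{-3}
\end{equation}
whenever $\Lambda_0\le\Lambda\le N/8$ and $0\le T_1-t\le e^{-2h}/\Lambda$.
\end{lemma}

\begin{proof}
Since $\|n\|_3^3\le mN^2$, Lemma~\ref{LEMG} gives $|b|\le Ch\sqrt N$. Choose $T_2$ with $\|n(T_2)\|_\infty\ge3N/4$. By the no-flux condition, for $0<\delta\le\min\{1,T_2\}$,
\[
n(x,T_2)=e^{\delta\Delta}n(T_2-\delta)(x)+\int_0^\delta\io\nabla_{x'}\mathcal K(s,x,x')\cdot(nb)(x',T_2-s)\,dx'ds.
\]
By \eqref{HEAT}, the last term is at most $ChN^{3/2}\sqrt\delta$. This is at most $N/4$ for $\delta\le\delta_1:=\kappa/(h^2N)$. Since $\|n_0\|_\infty<N/2$, we must have $T_1:=T_2-\delta_1>0$, and then
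\[
\frac N2\le\|e^{\delta_1\Delta}n(T_1)\|_\infty\le\frac N4+\frac C{\delta_1}\io\Big(n(T_1)-\frac N4\Big)_+.
\]
Thus the last integral is at least $\kappa h^{-2}$.

Let $\Theta$ vanish on $[0,\Lambda]$ and satisfy $\Theta''=\Lambda^{-1}\mathbf 1_{(\Lambda,2\Lambda)}$. Then $(n-2\Lambda)_+\le\Theta(n)\le n\mathbf 1_{\{n\ge\Lambda\}}$, and
\[
\frac d{dt}\io\Theta(n)\le\frac14\io\Theta''(n)n^2|b|^2\le\Lambda h^2m.
\]
For $t\ge0$ in the stated range, it follows that $\io\Theta(n(t))\ge\kappa h^{-2}-mh^2e^{-2h}\ge h^{-3}$. This is impossible for $t=0$ and $\Lambda=\Lambda_0$, so $T_1>e^{-2h}/\Lambda_0$.
\end{proof}

We measure the mass left behind by a concave functional of $n$. Concave functionals such as $\io\log(n+1)$ were used for consumption systems in \cite{W15,W16}. Ours has a moving level and a weight adapted to \eqref{HARDY}. Put $\sigma_*=h+4h\log h$ and
\[
\varphi(\sigma)=\begin{cases}1,&\sigma\le h,\\ e^{1-\sigma/h},&h\le\sigma\le\sigma_*,\\ h^{-4},&\sigma\ge\sigma_*,\end{cases}
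\qquad
\Psi(\sigma)=\begin{cases}0,&\sigma<-e^h,\\ e^{\sigma-h},&-e^h\le\sigma<-1,\\ h^{-4},&-1\le\sigma<0,\\ \varphi(\sigma),&\sigma\ge0.\end{cases}
\]
The primitive $\Psi_1(\sigma)=\int_{-\infty}^\sigma\Psi$ satisfies
\begin{equation}\label{PSI1}
\Psi_1(\sigma)\ge\tfrac13e^{-h}\min\{e^\sigma,1\}\qquad\mbox{for }\sigma\ge-e^h/2.
\end{equation}
The following inequality, at a fixed time, is the main step.

\begin{lemma}\label{LEMD}
There is a constant $M\ge1$ with the following property. Suppose that \eqref{CONC} holds for some $t>0$ and $\Lambda\ge1$. Put $\lambda=(Mh)^{-h}\Lambda$ and $\sigma=\log(n/\lambda)$. Then, at time $t$,
\[
\mathcal D:=\frac12\io\Psi(\sigma)|\nabla\sigma|^2+e^{2h}\Lambda\io\Psi_1(\sigma)-\frac{h^2}2\io\Psi(\sigma)|\nabla w|^2\ge\frac\kappa h.
\]
\end{lemma}

\begin{proof}
All constants below are independent of $M$. The last term in $\mathcal D$ is at least $-mh^2/2$, so we may assume that the first two terms sum to at most $h^3$. Then
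\begin{equation}\label{ROUGH}
\int_{\{\sigma>-1\}}|\nabla\sigma|^2\le2h^7,\qquad|\{\sigma>-1\}|\le\frac{3h^3e^{-h}}\Lambda\le\frac{\delta_0}\Lambda.
\end{equation}

\emph{Step 1: localization.} Apply Lemma~\ref{LEMT} to $f=(\sigma+1)_+$ with $D=2h^7$. By (i),
\[
\io n^3\le\lambda^2m+\lambda^3\int_{\{f>0\}}e^{3f}\le\Lambda^2e^{Ch^7}.
\]
Lemma~\ref{LEMG} therefore gives $\|\nabla w\|_\infty^2\le\Lambda e^{Ch^7}$. By (ii) with $\varepsilon=h^{-8}$, the set $\{\sigma\ge0\}$ is covered by at most $Ch^{15}$ discs of radius $\Lambda^{-1/2}$ and a remainder. The integral of $|\nabla w|^2$ over the remainder is at most $e^{Ch^7-\kappa h^8}\le h^{-4}$.

Let $\eta$ be the maximum of the logarithmic cut-offs about the centres of these discs, between the radii $\Lambda^{-1/2}$ and $\Lambda^{-1/2}\exp(e^h/8)$. Then
\begin{equation}\label{ETA}
\io|\nabla\eta|^2\le Ch^{15}e^{-h},\qquad|\{\eta>0\}|\le Ch^{15}\Lambda^{-1}\exp(e^h/4).
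\end{equation}
Since $\Psi\le h^{-4}$ on $(-\infty,0)$, we obtain
\begin{equation}\label{LOC}
h^2\io\Psi(\sigma)|\nabla w|^2\le J+Ch^{-2},\qquad J:=h^2\io\varphi(\sigma)\eta^2|\nabla w|^2.
\end{equation}

\emph{Step 2: the drift term.} Let $Z=\{h<\sigma<\sigma_*\}$. We have $|\nabla\varphi(\sigma)|=h^{-1}\varphi(\sigma)|\nabla\sigma|\mathbf 1_Z$ almost everywhere. Hence \eqref{HARDY} with $\phi=\varphi(\sigma)\eta^2$ and Young's inequality give
\[
J\le h^2\io n\varphi(\sigma)\eta^2+\frac12\int_Z\Psi(\sigma)|\nabla\sigma|^2+\frac J2+2h^2\sqrt m\,\|\nabla\eta\|_2.
\]
By \eqref{ETA}, the last term is at most $h^{-2}$. So is the contribution of $\{\sigma<-e^h/2\}$ to the first term. Where $\sigma\ge-e^h/2$ and $n<\Lambda$, \eqref{PSI1} gives $e^{2h}\Lambda\Psi_1(\sigma)\ge e^hn/3\ge h^2n$. Together with \eqref{LOC}, these estimates yield
\begin{equation}\label{DLOW}
\mathcal D\ge\frac\Gamma2-h^2\int_{\{n\ge\Lambda\}}n\varphi(\sigma)-Ch^{-2},
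\end{equation}
where
\[
\Gamma:=\int_{\{\sigma>0\}\setminus Z}\Psi(\sigma)|\nabla\sigma|^2=\io|\nabla\zeta|^2,\qquad\zeta:=\min\{\sigma_+,h\}+h^{-2}(\sigma-\sigma_*)_+.
\]

\emph{Step 3: the high levels.} On $\{n\ge\Lambda\}$ put $v=\log(n/\Lambda)\ge0$, so that $\sigma=v+h\log(Mh)$. There we have
\begin{equation}\label{HIGH}
\zeta\ge\frac h2+\frac v{h^2},\qquad\varphi(\sigma)\le h^{-4}+\frac e{Mh}e^{-v/h}.
\end{equation}
By \eqref{ROUGH}, Lemma~\ref{LEMT} applies to $\zeta$ with $D=\Gamma$. In particular $\Gamma>0$, because $\zeta\not\equiv0$. Put $Y=\kappa h^2/(4\Gamma)$, with $\kappa$ from Lemma~\ref{LEMT}~(i). Then
\begin{equation}\label{LAYER}
\int_{\{j\le v<j+1\}}n\le C\exp\big(j-Y-4Yjh^{-3}\big),\qquad j=0,1,2,\dots
\end{equation}
If $Y\ge h^3$, the sum over $j$ is at most $Ce^{-h^3}$, contrary to \eqref{CONC}. Hence $\Gamma\ge\kappa/h$.

Using \eqref{LAYER} for $j\le Y/2$, and the mass bound where $v>Y/2$, we also find
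\[
\int_{\{n\ge\Lambda\}}ne^{-v/h}\le Ce^{-Y/2}+me^{-Y/(2h)}\le\frac{Ch}Y\le\frac{C\Gamma}h.
\]
By \eqref{DLOW} and \eqref{HIGH}, $\mathcal D\ge(\frac12-\frac CM)\Gamma-Ch^{-2}$. We fix $M\ge4C$ and use $\Gamma\ge\kappa/h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP}]
By Lemma~\ref{LEMG}, it suffices to bound $N$, and we may assume $N>8\Lambda_0$. Define
\[
\Phi(s)=\int_\R\min\{se^{-\sigma},1\}\Psi(\sigma)\,d\sigma,\qquad s\ge0.
\]
Then $\Phi'$ is Lipschitz, and
\[
0\le\Phi(s)\le5s,\qquad s^2\Phi''(s)=-\Psi(\log s),\qquad\Phi(s)-s\Phi'(s)=\Psi_1(\log s).
\]
Let $\Lambda(t)=e^{-2h}/(T_1-t)$ and $\lambda(t)=(Mh)^{-h}\Lambda(t)$, so that $\lambda'=e^{2h}\Lambda\lambda$. Consider the time interval on which $\Lambda_0\le\Lambda(t)\le N/8$. There, by Young's inequality and Lemmas~\ref{LEMC} and~\ref{LEMD},
\[
\frac d{dt}\io\lambda\Phi\Big(\frac n\lambda\Big)=\lambda'\io\Psi_1(\sigma)+\lambda\io\Psi(\sigma)\big(|\nabla\sigma|^2-b\cdot\nabla\sigma\big)\ge\lambda\mathcal D\ge\frac{\kappa\lambda}h.
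\]
The functional takes values in $[0,5m]$. Integration over the interval gives
\[
5m\ge\frac\kappa h(Mh)^{-h}e^{-2h}\log\frac N{8\Lambda_0},
\]
and therefore $\log N\le(Ch)^h$.
\end{proof}

It remains to remove the singularity by a truncation that the solution never reaches.

\begin{proof}[Proof of Theorem~\ref{THM1}]
By \eqref{CRIT}, we can choose $0<s_*<\min\{1,\gamma,\gamma^2/4\}$ such that $h:=\chi(s_*)$ satisfies $|\log s_*|^{2/h}\ge4C_*h$. Then $(C_*h)^{h/2}\le\frac12|\log s_*|$.

Put $S_*(x,u,s)=\theta_1(u)\theta_2(s)S(x,u,s)$, where $\theta_1,\theta_2$ are smooth with values in $[0,1]$. We take $\theta_1$ compactly supported and equal to $1$ on $[0,\exp((C_*h)^h)]$. We take $\theta_2=0$ on $[0,s_*]$ and $\theta_2=1$ on $[2s_*,\infty)$. Lemma~\ref{LEMAKL} applies to $S_*$, and $|S_*|\le h/s$ for $s\le\gamma$ because $\chi$ is non-increasing. By Proposition~\ref{PROP}, the corresponding solution satisfies
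\[
n\le\exp((C_*h)^h),\qquad c\ge\gamma\sqrt{s_*}\ge2s_*.
\]
Thus $S_*=S$ along this solution, which proves existence.

On a time interval where the densities of two solutions are bounded, their signals are bounded away from zero by Lemma~\ref{LEMG}. They then solve a common truncated problem, and they coincide by Lemma~\ref{LEMAKL}.
\end{proof}

\section{Case of stronger singularities}\label{SEC4}

We now assume that \eqref{CRIT} fails. Then there is $M\ge1$ such that
\begin{equation}\label{FAIL}
(M\chi(s))^{\chi(s)}\ge|\log s|^2\qquad\mbox{for all small }s>0.
\end{equation}
We first prescribe $n$, essentially as a shrinking core plus the heat flow of the mass that it sheds. We then check that the required drift has the permitted size. Finally, we show that $t$ can be recovered from $(x,n,c)$, so that the drift comes from a time-independent $S$.

Assume that $\overline{B_R}\subset\Omega\subset B_{R_1}$, and write $r=|x|$. For large $L$, define functions of $L$ by
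\[
(eMh)^h=L,\quad\rho=e^{-L},\quad\tau=\rho^2e^{3h},\quad a=1+\frac1{\log L},\quad\mu=-a'=\frac1{L\log^2L}.
\]
Then $0<h'\le1/L$ and $h\sim\log L/\log\log L$. In particular, $(\log L)^j\ll e^h\ll L^{1/j}$ for every fixed $j\ge1$.

Let $L=L(t)$ solve $dL/dt=1/\tau(L)$ with $L(0)=L_0$. It tends to infinity at a finite time $T$, and $T-t\le\tau(L(t))$. Define $t_-<0$ by $L(t_-)=L_0/2$, and put $\xi=\log(r/\rho)$. Time derivatives are taken at fixed $x$.

In this section constants depend only on $\Omega$, $\gamma$ and $M$. All assertions are made for sufficiently large $L_0$ and all $t\in[0,T)$. The symbol $o(1)$ refers to $L_0\to\infty$, uniformly in $t$.

We now define the core. Put $K=2e^6M$. Choose a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1/K,\infty)$. Let $z(\xi)=1$ for $\xi\le0$, and let $z'/z=K\theta/(1+K\xi)$ for $\xi\ge0$. Then $\frac12(1+K\xi)\le z\le1+K\xi$ for $\xi\ge0$. Consequently,
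\begin{equation}\label{BETA}
z^{-h}\le e^{-6h}\quad\mbox{for }\xi\ge1,\qquad\beta:=z(h)^{-h}\le e^{-5h}/L.
\end{equation}
Choose a smooth convex $\Xi$ with $\Xi=0$ on $[0,1]$ and $\Xi(s)=s-2$ for $s\ge3$. Put
\[
p(\xi,h)=\beta\,\Xi(z^{-h}/\beta),\qquad I(h)=\int_\R e^{2\xi}p\,d\xi,\qquad q=\frac{Ap}I.
\]
Here $A$ is fixed so large that the positive radial solution of $\Delta v=\frac A{10}v$ in $\R^2$ has $v_r(1)/v(1)\ge K$. We have $p=1-2\beta$ for $\xi\le0$, $p=0$ for $\xi\ge h$, and $z^{-h}-2\beta\le p\le z^{-h}$. Hence $\frac14\le I\le5$. Since $0\le\Xi'\le1$, $0\le s\Xi'-\Xi\le2$ and $|d\beta/dh|\le Ch\beta$,
\begin{equation}\label{QB}
hq+|q_\xi|+|q_h|\le Chz^{-h}\mathbf 1_{\{\xi\le h\}}.
\end{equation}
Using the heat semigroup of $\R^2$, define the radial functions
\[
P=a\rho^{-2}q,\qquad g=\frac\mu\tau\rho^{-2}q,\qquad V(t)=\int_{t_-}^te^{(t-s)\Delta}g(s)\,ds,\qquad\bar n=P+V.
\]
In $B_\rho$, the function $P$ is independent of $x$, and $P\ge\frac A{10}\rho^{-2}$.

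\begin{lemma}\label{LEMV}
We have $\int_{\R^2}V=o(1)$, and
\begin{gather}
V\ge\kappa\mu(L')/\tau(L')\qquad\mbox{if }r^2\le\tau(L')\mbox{ and }\tfrac23L_0\le L'\le L,\label{VLOW}\\
\|V\|_\infty+\rho\|\nabla V\|_\infty+\tau\|V_t\|_\infty\le L^{-3/4}\rho^{-2},\label{VSUP}\\
\int_{\{\xi\le h^3\}}V\,dx+\tau\int_{\R^2}\Big(1+\frac r\rho\Big)|V_t|\,dx\le L^{-3/4}.\label{VINT}
\end{gather}
\end{lemma}

\begin{proof}
Parametrize the source time $s$ by $l=L(s)$, so that $ds=\tau(l)\,dl$. The source emits the mass $2\pi A\mu(l)\,dl$ and is supported in $\{r^2\le\tau(l)\}$. Thus $\int V\le2\pi A/\log(L_0/2)$. For $l\in[L'-2,L'-1]$, the time $t-s$ is comparable to $\tau(L')$. This gives \eqref{VLOW}.

By \eqref{QB},
\[
|g|+\rho|\nabla g|+\tau|g_t|\le Ch\mu\tau^{-1}\rho^{-2}z^{-h}\mathbf 1_{\{\xi\le h\}},
\]
and the right-hand side has integral at most $Ch\mu/\tau$. Moreover,
\[
V_t=e^{(t-t_-)\Delta}g(t_-)+\int_{t_-}^te^{(t-s)\Delta}g_t(s)\,ds.
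\]
In the resulting estimates, the integrands grow exponentially in $l$. The integrals and the initial term are therefore controlled by the values at $l=L$. This bounds the left-hand side of \eqref{VSUP} by $Ch\mu\rho^{-2}$. Since $t-s\le\tau(l)$, it also gives
\[
\tau\int\Big(1+\frac r\rho\Big)|V_t|\le\frac{C\tau}\rho\Big((h\mu\tau^{-1/2})(L_0/2)+\int_{L_0/2}^L(h\mu\tau^{-1/2})(l)\,dl\Big)\le Ch\mu e^{3h/2}.
\]
Finally, the sources with $l\ge L-2h^3$ have total mass at most $Ch^3\mu$. For earlier sources, $t-s\ge\kappa\rho^2e^{4h^3}$, so they put a mass of at most $Ce^{-2h^3}$ into $\{\xi\le h^3\}$. This proves \eqref{VINT}.
\end{proof}

Let $\bar c$ be the smooth radial solution of $\Delta\bar c=\bar n\bar c$ with $\bar c=1$ at $r=2R_1$. It is positive and increasing in $r$. Put $\omega=\bar c(0,t)$ and $y=r\bar c_r/\bar c$. As in \cite{WW}, we estimate this logarithmic derivative by ODE comparison, here for
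\begin{equation}\label{RIC}
y_\xi=r^2\bar n-y^2.
\end{equation}

\begin{lemma}\label{LEMR}
The following hold for $r\le2R_1$.
\begin{itemize}
\item[(i)] We have $y\le C$. Moreover, $y\ge\kappa e^{2\xi}$ for $\xi\le0$, and $y\ge K/(1+K\xi)$ for $\xi\ge0$. In $B_\rho$ we have $D^2\bar c\ge\kappa\omega\rho^{-2}\mathbb I$.
\item[(ii)] We have $\kappa(r+\rho)^{1/4}\le\bar c\le C\omega(1+r/\rho)^{1/4}$. If $L_0\le L'\le L$ and $r^2\le\tau(L')$, then $-\log\bar c\ge\kappa\sqrt{L'}/\log L'$.
\item[(iii)] We have $\tau|y_t|\le C\omega^2/\bar c^2$. If $\xi\ge-1$ and $r\le R_1$, then $\tau\bar c_t\ge\kappa\omega^2/\bar c$. Finally, $\tau\frac d{dt}\log\bar c(\rho/e,t)\ge-3h^{-3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Integrating \eqref{RIC} gives $y\le C\min\{1,e^{2\xi}\}$. For $\xi\le0$, compare with the density $\frac A{10}\rho^{-2}$. This gives $y\ge\kappa e^{2\xi}$ and $y|_{\xi=0}\ge K$. For $\xi\ge0$, use $y_\xi\ge-y^2$.

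By \eqref{VSUP}, $\bar n=(1+o(1))P$ in $B_\rho$. Hence $\kappa\omega\rho^{-2}\le\bar c_r/r\le\frac23\bar n\bar c$ there. The eigenvalues of $D^2\bar c$ are $\bar c_r/r$ and $\bar n\bar c-\bar c_r/r$, so the Hessian bound follows.

(ii) For $\xi>1$, the function $\tilde y=y-\int_1^\xi r^2\bar n\,d\xi'$ is non-increasing, and $\tilde y_\xi\le-\tilde y^2$ while it is positive. Thus
\[
y\le\frac1{\xi-1}+\int_1^\xi r^2\bar n\,d\xi'.
\]
By \eqref{BETA} and Lemma~\ref{LEMV}, we obtain
\begin{equation}\label{YUP}
y\le\tfrac14\quad\mbox{for }\xi\ge9,\qquad y|_{\xi=h^3}\le2h^{-3}.
\end{equation}
Integrating $(\log\bar c)_\xi=y$ gives the two-sided bound.

By \eqref{VLOW}, $r^2\bar n\ge\kappa\mu(L')$ for $\tau(L')\le r^2\le\tau(2L'/3)$. This is a $\xi$-interval of length at least $L'/4$. Since $\bar c_{\xi\xi}=r^2\bar n\bar c$ and $\bar c_\xi\ge0$, the function $\bar c$ grows across it by a factor of at least $\cosh(\kappa L'\sqrt{\mu(L')})$. As $\bar c\le1$, (ii) follows.

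(iii) From \eqref{RIC} we get $(\bar c^2y_t)_\xi=r^2\bar n_t\bar c^2$. Also,
\[
\tau r^2P_t=(r^2P)_\xi+e^{2\xi}(a'q+ah'q_h).
\]
We integrate by parts, and bound the error terms by \eqref{QB}, \eqref{VINT} and (ii). The result is
\begin{equation}\label{YT}
\tau\bar c^2y_t=r^2P\bar c^2-2\int_{-\infty}^\xi r^2P\bar c^2y\,d\xi'+O(L^{-3/4}\omega^2).
\end{equation}
By \eqref{BETA}, the right-hand side is $O(\omega^2)$. For $\xi\ge1$, its first term is $o(1)\omega^2$, while the integral is at least $\kappa\omega^2$. Thus
\begin{equation}\label{YNEG}
\tau y_t\le-\kappa\omega^2/\bar c^2\qquad\mbox{for }\xi\ge1.
\end{equation}
Now $\bar c_t/\bar c=-\int_r^{2R_1}y_t\,dr'/r'$. Keeping only $r'\in[r,2r]$ and using $y\le C$, we obtain the lower bound on $\bar c_t$ for $\xi\ge1$.

For $\xi\le h^3$, insert $P=\bar n-V$ into \eqref{YT}. Since $(\bar c^2y^2)_\xi=2r^2\bar n\bar c^2y$, \eqref{VINT} gives
\[
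\tau y_t\le r^2\bar n-y^2+CL^{-3/4}=y_\xi+CL^{-3/4}.
\]
Integrating up to $\xi=h^3$, and using \eqref{YUP} and \eqref{YNEG}, we find
\[
\tau\bar c_t/\bar c\ge y-3h^{-3}\qquad\mbox{for }|\xi|\le1.
\]
Here $y\ge\kappa$, which gives the lower bound on $\bar c_t$ in this range. The last claim follows because $\tau\frac d{dt}\log\bar c(\rho/e,t)=(\tau\bar c_t/\bar c-y)|_{\xi=-1}$.
\end{proof}

Next we pass to $\Omega$. Let $E$ solve $E_t=\Delta E$ in $\Omega\times(t_-,T)$, with $\partial_\nu E=-\partial_\nu V$ and a constant initial value. The support of $g$ stays away from $\partial\Omega$. Hence the boundary data and their time derivative are bounded by $C$, and they vanish to infinite order at $t_-$. By the maximum principle, we can choose the initial constant so that
\[
0\le E\le C,\qquad|E_t|\le C.
\]
Interior estimates then give $|\nabla E|\le C$ in $B_R$. We put
\[
n=\bar n+E,
\]
and let $c$ solve the elliptic problem in \eqref{SYS}--\eqref{BC}. Both functions are smooth and positive, and $\partial_\nu n=0$. Let $B_*=\{r^2<\tau(L_0)\}$ and $\alpha(t)=c(0,t)/\omega(t)$.

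\begin{lemma}\label{LEMO}
We have $\kappa\le\alpha\le C$, and in $\Omega$,
\begin{equation}\label{CLOSE}
|c-\alpha\bar c|\le Cr,\qquad\tau|c_t-\alpha\bar c_t|\le C\omega^2.
\end{equation}
In $B_*$, we have $n_t>0$ where $\xi\le0$, and $c_t>0$ where $\xi\ge-1$.
\end{lemma}

\begin{proof}
In any orthogonal coordinates, put $d(x)=c(x_1,x_2)-c(-x_1,x_2)$. In $B_R\cap\{x_1>0\}$ we have $|(-\Delta+\bar n)d|\le C$ and $|d|\le\gamma$, and $d$ vanishes on $\{x_1=0\}$. Comparison with $C(x_2^2+3Rx_1-2x_1^2)$ gives $|d|\le Cr$. Hence $c$ differs from its angular mean $\hat c$ by at most $Cr$ in $B_R$.

The quotient $U=\hat c/\bar c$ satisfies $0\le(r\bar c^2U_r)_r\le Cr\bar c^2U$, because $0\le E\le C$. Therefore $0\le U_r\le CrU$, and $\alpha\le U\le\alpha e^{Cr^2}$. By Lemma~\ref{LEMH}, the trace inequality and Jensen's inequality, $\kappa\le\hat c(R)\le\gamma$. Also $\kappa\le\bar c(R)\le1$. This proves the bounds on $\alpha$ and the first estimate in \eqref{CLOSE}, which is trivial outside $B_R$.

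At a fixed time, $v=c_t-\alpha\bar c_t$ solves
\[
(-\Delta+n)v=-\bar n_t(c-\alpha\bar c)-E_tc-\alpha E\bar c_t,\qquad(\partial_\nu+1)v=-\alpha(\partial_\nu+1)\bar c_t.
\]
By \eqref{QB} and Lemma~\ref{LEMV}, we have $\tau\|r\bar n_t\|_1\le Che^h\rho$ and $\tau\|r\bar n_t\|_\infty\le Ch\rho^{-2}$ on $\Omega$. Interpolation gives
\[
\tau\|r\bar n_t\|_{8/7}\le Che^h\rho^{5/8}\le\rho^{1/2}\le C\omega^2.
\]
Clearly $\tau|E_tc|\le C\omega^2$. Integrating the bound on $y_t$ gives $\tau|\bar c_t|\le C\omega^2r^{-1/2}$ in $\Omega$, and then $\tau|\nabla\bar c_t|\le C\omega^2$ on $\partial\Omega$. Since $n\ge0$, comparison with the Robin problem for $-\Delta$ bounds $\|v\|_\infty$ by the $L^{8/7}$ norm of the source and the supremum of the boundary data. This proves \eqref{CLOSE}.

By Lemma~\ref{LEMR}~(ii), $\bar c=o(1)$ in $B_*$. Thus $\tau c_t\ge\omega^2(\kappa/\bar c-C)>0$ there if $\xi\ge-1$. If $\xi\le0$, then $\tau P_t=\rho^{-2}(2aq+a'q+ah'q_h)\ge\kappa\rho^{-2}$, and \eqref{VSUP} gives $n_t>0$.
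\end{proof}

A drift is needed only on the set
\[
\mathcal A=\{(x,t):\ 0\le t<T,\ r\le\rho e^h\}\subset B_*\times[0,T).
\]

\begin{lemma}\label{LEMS}
There is a smooth matrix field $\Sigma$ on $\overline\Omega\times[0,T)$, vanishing outside $\mathcal A$, such that
\[
n_t=\nabla\cdot(\nabla n-n\Sigma\nabla c),\qquad c|\Sigma|\le h+2.
\]
Moreover, $\chi(s)\ge h+3$ whenever $(x,t)\in\mathcal A$ and $0<s\le2c(x,t)$.
\end{lemma}

\begin{proof}
We have $n_t-\Delta n=a\,\partial_t(\rho^{-2}q)-\Delta P=-\nabla\cdot F$, where $F$ is the radial field given by
\[
x\cdot F=a\rho^{-2}\Big[q_\xi-e^{-3h}\Big(e^{2\xi}q+h'\int_{-\infty}^\xi e^{2\xi'}q_h\,d\xi'\Big)\Big].
\]
In $B_\rho$ this means $F=f(t)x$, with $|f|\le Ce^{-3h}\rho^{-4}$. Since $\int_\R e^{2\xi}q\,d\xi=A$ is independent of $h$, the integral in the bracket equals $-\int_\xi^\infty e^{2\xi'}q_h\,d\xi'$. In particular, $F=0$ for $\xi\ge h$.

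Let $0\le\xi\le h$. By \eqref{VLOW} and \eqref{BETA}, $V\ge\kappa\mu e^{-3h}\rho^{-2}\ge2aAI^{-1}\beta\rho^{-2}$. Hence $n\ge aAI^{-1}\rho^{-2}z^{-h}$. By Lemma~\ref{LEMR}~(i), we have $|p_\xi|\le hyz^{-h}$ and $y\ge1/(h+1)$. Using \eqref{QB} for the other terms, we obtain
\begin{equation}\label{FB}
r|F|\le(hy+Ce^{-h})n\le(h+1)ny\qquad\mbox{for }0\le\xi\le h.
\end{equation}

The difference $d=c-\alpha\bar c$ solves $\Delta d=\bar nd+Ec$. By \eqref{CLOSE}, \eqref{VSUP} and interior estimates at scale $\rho$, we have $|\nabla d|\le Ce^h$ on $\mathcal A$ and $|D^2d|\le Ce^h/\rho$ in $B_{\rho/2}$. Since $\omega\ge\kappa\rho^{1/4}$, Lemma~\ref{LEMR} gives
\begin{equation}\label{GRAD}
\frac{|\nabla c|}c=\big(1+O(\rho^{1/2})\big)\frac yr\qquad\mbox{for }\frac\rho{10}\le r\le\rho e^h,
\end{equation}
and $D^2c\ge\kappa\omega\rho^{-2}\mathbb I$ in $B_{\rho/2}$. As $|\nabla c(0,t)|\le Ce^h$, the function $c$ has exactly one critical point $x_*(t)$ in $B_{\rho/2}$. It depends smoothly on $t$, and $|x_*|=o(1)\rho$. In that disc,
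\[
\nabla c=H\,(x-x_*),\qquad H=\int_0^1D^2c(x_*+s(x-x_*))\,ds.
\]

Let $\psi(x)=\psi_0(x/\rho)$, where $0\le\psi_0\le1$ is smooth, equals $1$ on $B_{1/4}$, and is supported in $B_{1/2}$. Let $\pi_*$ be the linear function with $\nabla^\perp\pi_*=x_*$. The field $\tilde F=F-f\nabla^\perp(\psi\pi_*)$ has the same divergence as $F$, and it equals $f(x-x_*)$ in $B_{\rho/4}$. On $\mathcal A$ define
\[
\Sigma=\psi(2x)\frac fnH^{-1}+(1-\psi(2x))\frac{\tilde F\otimes\nabla c}{n|\nabla c|^2},
\]
and put $\Sigma=0$ elsewhere. Then $\Sigma$ is smooth and $n\Sigma\nabla c=\tilde F$. In $B_\rho$ we have $c|\Sigma|\le Ce^{-3h}$. Outside $B_\rho$, \eqref{FB} and \eqref{GRAD} give $c|\Sigma|\le h+2$.

Finally, let $(x,t)\in\mathcal A$ and $s\le2c(x,t)$. By Lemma~\ref{LEMR}~(ii) and \eqref{CLOSE}, $s$ is small and $|\log s|^2\ge\kappa L/\log^2L$. This exceeds $(M(h+3))^{h+3}$, which is at most $Ch^3e^{-h}L$. Hence $\chi(s)\ge h+3$ by \eqref{FAIL}.
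\end{proof}

The last lemma says that the map $\Upsilon(x,t)=(x,n(x,t),c(x,t))$ determines the time.

\begin{lemma}\label{LEMK}
Let $x\in B_*$ and $t_1,s_j\in[0,T)$. If $\Upsilon(x_j,s_j)\to\Upsilon(x,t_1)$, then $s_j\to t_1$.
\end{lemma}

\begin{proof}
Suppose that a subsequence tends to $t_2\ne t_1$. If $t_2<t_1$, then $\Upsilon(x,t_2)=\Upsilon(x,t_1)$, and we exchange the two times and use a constant sequence. So we may assume $t_1<t_2\le T$. We use the monotonicity in Lemma~\ref{LEMO}, and the fact that $\xi$ increases with $t$.

Let $x=0$. If $t_2<T$, then $n(0,t_2)>n(0,t_1)$. If $t_2=T$, then $n(x_j,s_j)\to\infty$ by \eqref{VLOW}. Both are impossible.

Let $x\ne0$ and $\xi(x,t_1)\ge-1$. For $t'\in(t_1,t_2)$ and large $j$, we have $c(x_j,s_j)\ge c(x_j,t')$. The right-hand side tends to $c(x,t')>c(x,t_1)$, a contradiction.

Let finally $x\ne0$ and $\xi(x,t_1)<-1$. Define $t_*>t_1$ by $\rho(t_*)=r$, and put $L_*=L(t_*)$. If $t_2\le t_*$, then $n(x,t_2)>n(x,t_1)$, which is impossible. Hence $t_2>t_*$. Passing to the limit in the monotonicity of $c$, and in \eqref{VLOW} with $L'=L_*$, we get
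\begin{equation}\label{LIM}
c(x,t_1)\ge c(x,t_*),\qquad n(x,t_1)\ge L_*^{-2}e^{2L_*}.
\end{equation}
Since $n\le Ce^{2L}$, the second inequality gives $L_*-L(t_1)\le2\log L_*$.

By \eqref{CLOSE} at the origin, $\tau|d\alpha/dt|\le C\omega\le h^{-3}$. As $h^{-3}\log L\to0$, this bound and Lemma~\ref{LEMR}~(iii) show that $\alpha(t)\bar c(\rho/e,t)$ decreases at most by a factor $1-o(1)$ between $t_1$ and $t_*$. Moreover, $\bar c(\rho,t)\ge(1+\kappa)\bar c(\rho/e,t)$ by Lemma~\ref{LEMR}~(i), and $r<\rho(t_1)/e$. Therefore
\[
\alpha(t_*)\bar c(r,t_*)\ge(1+\kappa)(1-o(1))\,\alpha(t_1)\bar c(r,t_1).
\]
By \eqref{CLOSE} and Lemma~\ref{LEMR}~(ii), $c=(1+o(1))\alpha\bar c$ in $B_*$. Thus $c(x,t_*)>c(x,t_1)$, which contradicts \eqref{LIM}.
\end{proof}

We can now define the sensitivity.

\begin{proof}[Proof of Theorem~\ref{THM2}]
Fix a sufficiently large $L_0$, and extend $\Sigma$ smoothly to slightly negative times. Put $\mathcal X=\overline\Omega\times[0,\infty)\times(0,\infty)$. On $\mathcal A$ we have $c\to0$ uniformly as $t\nearrow T$. Hence $\Upsilon(\mathcal A)$ is closed in $\mathcal X$.

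Let $(x_0,t_0)\in\mathcal A$. By Lemma~\ref{LEMO}, $n_t$ or $c_t$ is positive at this point. The implicit function theorem gives a smooth function $\vartheta$, on a neighbourhood $O$ of $\Upsilon(x_0,t_0)$, such that $\vartheta(\Upsilon(x,t))=t$ for $(x,t)$ near $(x_0,t_0)$. By Lemma~\ref{LEMK}, after shrinking $O$, this identity holds for all $(x,t)\in\overline\Omega\times[0,T)$ with $\Upsilon(x,t)\in O$. Define
\[
S_O(x,u,s)=\Sigma(x,\vartheta(x,u,s))\qquad\mbox{on }O.
\]
By Lemma~\ref{LEMS} and continuity, we can shrink $O$ again so that $s|S_O|\le h(L(t_0))+3\le\chi(s)$ on $O$. On the remaining open set $O=\mathcal X\setminus\Upsilon(\mathcal A)$, put $S_O=0$.

These sets cover $\mathcal X$. On each of them, $S_O$ satisfies the bound in \eqref{HS}, and $S_O\circ\Upsilon=\Sigma$ on $\Upsilon^{-1}(O)$. A locally finite smooth partition of unity preserves both properties. It yields a smooth $S$ that satisfies \eqref{HS} and
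\[
S(x,n(x,t),c(x,t))=\Sigma(x,t)\qquad\mbox{on }\overline\Omega\times[0,T).
\]
By Lemma~\ref{LEMS}, $(n,c)$ solves \eqref{SYS}. Since $\partial_\nu n=0$ and $\Sigma=0$ on $\partial\Omega$, it also satisfies \eqref{BC}. Finally, $n(0,t)\ge\frac A{10}\rho^{-2}\to\infty$ as $t\nearrow T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKK} J. Ahn, K. Kang and D. Kim, Global boundedness and blow-up in a repulsive chemotaxis-consumption system in higher dimensions, arXiv:2408.16225.

\bibitem{AKL} J. Ahn, K. Kang and J. Lee, Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions, \emph{Math. Models Methods Appl. Sci.} 33 (2023); arXiv:2206.01144.

\bibitem{AW} J. Ahn and M. Winkler, A critical exponent for blow-up in a two-dimensional chemotaxis-consumption system, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

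\bibitem{BW} H. Brezis and S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, \emph{Comm. Partial Differential Equations} 5 (1980), 773--789.

\bibitem{FLM} M. Fuest, J. Lankeit and M. Mizukami, Long-term behaviour in a parabolic-elliptic chemotaxis-consumption model, \emph{J. Differential Equations} 271 (2021); arXiv:2004.09262.

\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theoret. Biol.} 30 (1971), 235--248.

\bibitem{KA} D. Kim and J. Ahn, Chemotaxis-consumption system with Robin boundary conditions coupled to the (Navier--)Stokes equations, \emph{Adv. Nonlinear Anal.} 15 (2026), 20250152.

\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

\bibitem{T} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

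\bibitem{WW} Y. Wang and M. Winkler, Finite-time blow-up in a repulsive chemotaxis-consumption system, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 153 (2023), 1150--1166.

\bibitem{W15} M. Winkler, Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities, \emph{SIAM J. Math. Anal.} 47 (2015); arXiv:1506.05617.

\bibitem{W16} M. Winkler, The two-dimensional Keller--Segel system with singular sensitivity and signal absorption: global large-data solutions and their relaxation properties, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 987--1024.

\bibitem{W22} M. Winkler, Approaching logarithmic singularities in quasilinear chemotaxis-consumption systems with tensor-valued sensitivities, \emph{Discrete Contin. Dyn. Syst. Ser. B} 27 (2022).

\bibitem{XO} C. Xue and H. G. Othmer, Multiscale models of taxis-driven patterning in bacterial populations, \emph{SIAM J. Appl. Math.} 70 (2009), 133--167.

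\end{thebibliography}
\end{document}
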